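\documentclass[11pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Ee}{\mathcal E}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\cl}{cl}

\title{Excluded minors of connectivity 2 for frame matroids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVos, Funk, and Pivotto proved that, with 18 listed exceptions, every excluded minor for the class of frame matroids either is 3-connected or is a 2-sum of $U_{2,4}$ with a 3-connected non-binary frame matroid. We give a short proof, which also shows that the list can be reduced to 15.
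\end{abstract}

\section{Introduction}

A \emph{frame} for a matroid $M$ is a basis $V$ of an extension of $M$ such that each element of $M$ lies in the span of at most two members of $V$. A matroid that has one is \emph{frame}; graphic matroids are the first examples. A frame determines a graph with vertex set $V$ and edge set $E(M)$, in which the ends of an element are the members of $V$ needed to span it. Zaslavsky \cite{Z94} showed that $M$ can be recovered from this graph once we know which of its cycles are circuits.

To state his result, call $\Om=(G,\Bb)$ a \emph{biased graph} if $\Bb$ is a set of cycles of the graph $G$, the \emph{balanced} cycles, with the \emph{theta property}: whenever two cycles of a theta subgraph are balanced, so is the third. The matroid $F(\Om)$ on $E(G)$ has as circuits the balanced cycles, together with the thetas and handcuffs that contain no balanced cycle. (\emph{Handcuffs} are two cycles with exactly one common vertex, or two disjoint cycles joined by a path.) The frame matroids are exactly the matroids $F(\Om)$, and we call $\Om$ a \emph{representation} of $F(\Om)$.

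Minors of frame matroids are frame. The graphic matroids \cite{Tutte} and the bicircular matroids \cite{DFGR} are subclasses with finitely many excluded minors. For the whole class there are infinitely many, as Chen and Geelen showed \cite{CG}, although only finitely many of each rank \cite{FM}. The excluded minors that are not 3-connected were studied by DeVos, Funk, and Pivotto \cite{DFP}, whose main theorem we reprove here.

The theorem involves two finite families. Let $K_{3,3}'$ be $K_{3,3}$ with an edge added inside one colour class. Let $\Kk$ consist of $M^*(K_5)$, $M^*(K_{3,3})$, and $M^*(K_{3,3}')$, each with a basepoint $p$, which in the last case is the added edge. Taking 2-sums at the basepoints, we obtain the nine matroids
\[ \Ee_0=\{K\oplus_2K' : K\in\Kk,\ K'\in\Kk\cup\{U_{2,4}\}\}. \]
For $L\subseteq E(N)$, let $N^L$ be the result of 2-summing a copy of $U_{2,4}$ onto each element of $L$. Let $N_9=(U_{2,3})^{E(U_{2,3})}$. The family $\Ee_1$ consists of $N_9$ and the five matroids $N^{\{e_1,e_2\}}$ given by the following list.
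\begin{enumerate}
\item[(A)] $N=U_{3,5}$.
\item[(B)] $N$ is simple of rank 3 on $\{e_1,e_2,a,b,c,d\}$. Its triangles are $\{e_1,a,b\}$, $\{e_1,c,d\}$, and none, one, or both of $\{e_2,a,c\}$, $\{e_2,b,d\}$. Thus $N$ is $Q_6$, the rank-3 whirl, or $M(K_4)$.
\item[(C)] $N=M(W_4)$ is the rank-4 wheel, and $e_1,e_2$ are opposite rim edges.
\end{enumerate}
Put $\Ee=\Ee_0\cup\Ee_1$.

\begin{thm}\label{thm:main}
The 15 matroids in $\Ee$ are excluded minors for the class of frame matroids. Any other excluded minor that is not 3-connected is a 2-sum of $U_{2,4}$ with a frame matroid that is 3-connected and non-binary.
\end{thm}

The list in \cite{DFP} consists of $\Ee_0$ and the matroids $N^L$ arising from nine pairs $(N,L)$, there named $\mathcal M_0,\dots,\mathcal M_8$. Of these, $\mathcal M_0$ gives $N_9$, $\mathcal M_1$ is (A), $\mathcal M_4,\mathcal M_5,\mathcal M_6$ are (B), and $\mathcal M_8$ is (C). So Theorem \ref{thm:main} implies the theorem as stated in \cite{DFP}. The other three pairs are 3-connected of rank 3, and Lemma \ref{lem:two} shows that they repeat earlier entries, up to isomorphism and the exchange of $e_1$ and $e_2$.

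After some preliminaries, Section \ref{sec:sums} treats 2-sums, Section \ref{sec:ex} reduces the problem to the matroids $N^L$ with $|L|=2$, and Section \ref{sec:proof} settles that case. This plan comes from \cite{DFP}. So do the notion of a matroidal, the constructions in Lemma \ref{lem:glue}, the use of Theorem \ref{thm:TS}, the argument for $|L|\ge3$, and the change of representation that ends the proof. No result of \cite{DFP} is assumed.

The savings occur at the two long steps of the original. First, we do not classify the 2-separations of biased graphs: apart from a direct check on $\Ee_0$, it is enough to see how one triangle can be represented. Second, the case $|L|=2$ is handled in \cite{DFP} by a search for fourteen configurations, with a separate argument for graphic matroids. We use just two obstructions, a covering condition in rank 3 and a pair of circuits that we call a fork.

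\subsection{Standard notions: rank, minors, 2-sums}

Matroid terminology follows \cite{Oxley}, except that a \emph{loop} is always a loop of a graph; other edges are \emph{links}. We identify a set $X$ of edges with the subgraph it forms, write $V(X)$ for its vertex set, and write $X+e$ for $X\cup\{e\}$. A subgraph is \emph{balanced} if all its cycles are. The facts about $F(\Om)$ below come from \cite{Z91}.

The rank of $X$ is $|V(X)|-b(X)$, where $b(X)$ counts the balanced components of $X$. Hence $X$ spans an edge $e\notin X$ exactly when $e$ lies in a balanced cycle of $X+e$, or every end of $e$ lies in an unbalanced component of $X$. The closure of a balanced set is balanced. If there are no balanced loops, then $E(G-x)$ is a flat for every vertex $x$, and no vertex meets exactly one edge of a circuit.

Minors of $F(\Om)$ are represented by minors of $\Om$. Edges are deleted, and forests contracted, as in a graph. After a forest is contracted, a cycle is balanced exactly when the cycle it came from is. Contracting an unbalanced loop at $x$ turns each link at $x$ into an unbalanced loop at its other end. Under all minor operations, loops stay loops.

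Let $o$ be a vertex of a graph $H$. The \emph{roll-up} at $o$ replaces each link $ox$ by an unbalanced loop at $x$, moves any loops at $o$ elsewhere, and discards $o$; all other cycles are balanced. This represents $M(H)$. By rolling up balanced components, \emph{we always take a representation of $M$ to have exactly $r(M)$ vertices} when $r(M)>0$.

In a 2-sum $M_1\oplus_2M_2$, the parts are always connected, have at least three elements, and share only the basepoint $p$. A connected matroid that is not 3-connected is such a 2-sum, and the parts are isomorphic to proper minors of it. Replacing a part by a connected minor that contains $p$ gives a minor of the sum \cite[Sections 7.1 and 8.3]{Oxley}. We also use the following description of parallel connections \cite[Section 7.1]{Oxley}.
\begin{enumerate}
\item[(P)] Let $M$ be connected and let $(S,S')$ be a 1-separation of $M/f$. The circuits of $M$ that meet both $S$ and $S'$ are exactly the sets $(Q\cup K)-f$, where $Q\subseteq S+f$ and $K\subseteq S'+f$ are circuits containing $f$.
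\end{enumerate}

The next statement combines Tutte's characterisation of graphic matroids \cite{Tutte} with a theorem of Seymour \cite{S77}; see \cite[Section 11.3]{Oxley}.

\begin{thm}\label{thm:TS}
Each element of a connected non-graphic matroid belongs to a minor isomorphic to $U_{2,4}$, $F_7$, $F_7^*$, $M^*(K_5)$, $M^*(K_{3,3})$, or $M^*(K_{3,3}')$.
\end{thm}

Neither $F_7$ nor $F_7^*$ is frame \cite{Z90}. If $H$ embeds in the projective plane then $M^*(H)$ is frame \cite{Slilaty}, so the members of $\Kk$ are frame.

\subsection{Working with representations}

\begin{lem}\label{lem:conn}
Let $(G,\Bb)$ represent a 3-connected matroid on a set $E$ with $|E|\ge3$.
\begin{enumerate}
\item[\textup{(C1)}] $G$ is connected, and so is $G-x$ for every vertex $x$.
\item[\textup{(C2)}] If $A$ is balanced and $|V(A)\cap V(E-A)|\le2$, then $|A|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Circuits are connected subgraphs, so $G$ is connected. Suppose that $A$ is one side of a cut vertex, or that $A$ violates (C2). The rank formula gives $r(A)+r(E-A)\le r(E)+1$. The complement of a non-spanning set has at least two elements, so in either case $|A|,|E-A|\ge2$. This is a 2-separation.
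\end{proof}

The next lemma lets us verify a new representation one vertex at a time. It is a variant of a theorem of Geelen, Gerards, and Whittle \cite[Theorem 7.2]{GGW}, which builds on work of Seymour \cite{S81}, and the proof is essentially theirs.

\begin{lem}\label{lem:flats}
Let $M$ be a matroid, and let $G$ be a connected graph with edge set $E(M)$, with $r(M)$ vertices, and with at least one loop. If $E(G-x)$ is a flat of $M$ for every vertex $x$, then $M=F(G,\Bb)$ for some $\Bb$.
\end{lem}

\begin{proof}
By hypothesis,
\begin{equation}\label{eq:grow}
r(X+e)=r(X)+1\quad\text{whenever $e$ has an end outside $V(X)$.}
\end{equation}
So forests are independent, and no vertex meets exactly one edge of a circuit. Growing $X$ one vertex at a time until it reaches all of $G$ shows that $r(X)\le|V(X)|$. So thetas and handcuffs are dependent. Let $\Bb$ be the set of dependent cycles. If one cycle of a theta is independent, then by (\ref{eq:grow}) the theta contains only one circuit. Thus $\Bb$ has the theta property, and every circuit of $F(G,\Bb)$ is dependent in $M$.

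Suppose that a circuit $C$ of $M$ is independent in $F(G,\Bb)$. Then $C$ is a disjoint union of cycles, none a loop. Take a loop and a shortest path from it to $C$, ending on the cycle $Z$, and take $z\in Z$. Let $X$ consist of the loop, the path, and $Z-z$. By (\ref{eq:grow}), $X\cup(C-Z)$ is independent, so $C$ is the only circuit in $X\cup C$. But $X+z$ is dependent. Hence $C=Z\in\Bb$, a contradiction.
\end{proof}

\section{2-sums and matroidals}\label{sec:sums}

As in \cite{DFP}, a pair $(M,L)$ with $L\subseteq E(M)$ is called a \emph{matroidal}. It is \emph{frame} if $M$ has a representation in which all elements of $L$ are loops. For example, $(M(H),L)$ is frame if the edges of $L$ have a common end, by a roll-up. Also $(M,L)$ is frame if $L$ is a basis of size two, since $L$ is then a frame.

\begin{lem}\label{lem:glue}
Let $M=M_1\oplus_2M_2$ and $L_i\subseteq E(M_i)-p$.
\begin{enumerate}
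\item[\textup{(a)}] If $(M_1,L_1+p)$ and $(M_2,L_2+p)$ are frame, then so is $(M,L_1\cup L_2)$.
\item[\textup{(b)}] If $M_1$ is frame and $M_2$ is graphic, then $M$ is frame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Identify the two vertices that carry $p$, and delete both copies of $p$. The circuits meeting both sides are the handcuffs with an unbalanced cycle on each side, just as the 2-sum requires.

(b) Let $M_1=F(\Om)$ and $M_2=M(H)$. If $p$ is a loop of $\Om$, use (a). Otherwise glue $H$ to $\Om$ along $p$ and delete $p$. Declare the cycles of $H-p$ balanced. A cycle that passes through $H-p$ along a path is balanced if replacing that path by $p$ gives a balanced cycle of $\Om$. The theta property is inherited. A circuit meeting both sides meets $H-p$ in a path between the ends of $p$, so the circuits are those of $M$.
\end{proof}

We need a converse only when one part is $U_{2,4}$.

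\begin{lem}\label{lem:u24}
Let $M=N\oplus_2U_{2,4}$ and $L\subseteq E(N)-p$. Then $(M,L)$ is frame if and only if $(N,L+p)$ is frame.
\end{lem}

\begin{proof}
One direction is Lemma \ref{lem:glue}(a). For the other, let $\Om=(G,\Bb)$ represent $(M,L)$. The set $B=E(U_{2,4})-p$ is both a circuit and a cocircuit of $M$. Contracting any element of $B$ and deleting another gives $N$, with the third as $p$. If $B$ is unbalanced, it has two vertices; contracting a link of $B$ then makes $p$ a loop, and we are done.

So let $B$ be a balanced triangle $xyz$, and let $A$ be the hyperplane $E(M)-B$. The spanning subgraph with edge set $A$ has exactly one balanced component, counting isolated vertices. Every edge of $B$ has an end in this component, so we may assume that it contains $y$ and $z$. Contract $xz$, delete $yz$, and change the link $p=xy$ into a loop at $y$. The resulting graph is connected and has $r(N)$ vertices. Before the last change it represented $N$, so to apply Lemma \ref{lem:flats} we need only check the merged vertex. That is, with $A_0=E(G-x-z)$, we must show that $A_0+p$ is a flat of $N$, or equivalently that $A_0\cup B$ is a flat of $M$.

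The component of $A_0\cup B$ that contains $B$ is balanced, since it consists of $B$ and a balanced subgraph attached at $y$. If $A_0\cup B$ spanned a further edge $k$, then $k$ would meet $x$ or $z$. So $k$ would have both ends in this component and would leave it balanced. Then $k$ would lie in a balanced cycle that uses exactly one edge of the cocircuit $B$, which is impossible.
\end{proof}

Applying the lemma once for each element of $L$ gives the following.

\begin{cor}\label{cor:NL}
Let $N$ be connected with at least three elements. Then $N^L$ is frame if and only if $(N,L)$ is frame. \qed
\end{cor}

\section{Excluded minors}\label{sec:ex}

\subsection{The family $\Ee_0$}

\begin{lem}\label{lem:noloop}
If $K\in\Kk$, then $(K,\{p\})$ is not frame.
\end{lem}

\begin{proof}
We count as in Mac Lane's planarity criterion. Let $H$ be $K_5$ or $K_{3,3}$, with $m$ edges and girth $\gamma$, and let $r=r(M^*(H))$. In both cases $r\gamma=2m-2$. Suppose that a representation of $M^*(H)$ has $\ell\ge1$ loops. The set of edges at each of its $r$ vertices is the complement of a flat, and so is a non-empty union of cycles of $H$. The sizes of these sets sum to $2m-\ell$. Hence $\ell\le2$, and each set has at most $\gamma+1$ edges and so is a single cycle of $H$. The symmetric difference of these cycles is the set of loops. But a simple graph has no even subgraph with one or two edges.

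Finally, if $p$ were a loop in a representation of $M^*(K_{3,3}')$, then contracting it would give a representation of $M^*(K_{3,3})$ with a loop.
\end{proof}

\begin{prop}\label{prop:E0}
Every member of $\Ee_0$ is an excluded minor.
\end{prop}

\begin{proof}
Deleting or contracting an element other than $p$ makes any matroid in $\Kk\cup\{U_{2,4}\}$ graphic. So proper minors of members of $\Ee_0$ are frame, by Lemma \ref{lem:glue}(b). For $K\in\Kk$, the matroid $K\oplus_2U_{2,4}$ is not frame, by Lemmas \ref{lem:u24} and \ref{lem:noloop}.

Suppose that $K\oplus_2K'$ has a representation, where $K,K'\in\Kk$. Let $A=E(K)-p$, $A'=E(K')-p$, and $S=V(A)\cap V(A')$. Since $K\setminus p$ and $K'\setminus p$ are connected, so are the subgraphs $A$ and $A'$. The rank formula gives $|S|=1+b(A)+b(A')\le3$.

If $|S|=1$, take a circuit $C$ that meets both sides. Then $C\cap A'$ contains a cycle. Delete $A'-C$, and contract all of $C\cap A'$ except one edge of that cycle. This represents $K$ with $p$ as a loop, contrary to Lemma \ref{lem:noloop}.

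So we may assume that $A$ is balanced. It is then a 2-connected graph, so it has a path $P$ through all of $S$. Extend $P$ to a spanning tree $T$ of $A$, which is a basis of $K$, and let $D+p$ be the fundamental circuit of $p$. The forest $D$ is the part in $A$ of a circuit of the 2-sum, so its leaves lie in $S$. Hence $D$ is a subpath of $P$. Adding to $A$ an edge $p$ between the ends of $D$ gives a graph with the same fundamental circuits for $T$ as $K$. Since $K$ is binary, it is the cycle matroid of this graph, a contradiction.
\end{proof}

\subsection{The remaining excluded minors of connectivity 2}

\begin{thm}\label{thm:reduce}
Let $M\notin\Ee_0$ be an excluded minor that is not 3-connected. Then $M=N^L$ for a 3-connected frame matroid $N$ and a non-empty set $L$. If $|L|=1$, then $N$ is non-binary.
\end{thm}

\begin{proof}
Direct sums of frame matroids are frame, so $M$ is connected. Consider any decomposition $M=M_1\oplus_2M_2$. Both parts are frame, so by Lemma \ref{lem:glue}(b) neither is graphic. By Theorem \ref{thm:TS}, each has a minor in $\Kk\cup\{U_{2,4}\}$ with $p$ as basepoint. (If the minor is $M^*(K_{3,3}')$ and $p$ is not the added edge, contract that edge.) As $M$ has no minor in $\Ee_0$, both of these minors are $U_{2,4}$. In particular both parts are non-binary.

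If neither part were itself $U_{2,4}$, then each $M_i\oplus_2U_{2,4}$ would be a proper minor of $M$. Each $(M_i,\{p\})$ would then be frame by Lemma \ref{lem:u24}, and $M$ would be frame by Lemma \ref{lem:glue}(a). So in every decomposition one part is $U_{2,4}$.

Write $M=N^L$ with $|L|$ as large as possible. Suppose that $N=N_1\oplus_2N_2$, and put $L_i=L\cap E(N_i)$. Then $M=N_1^{L_1}\oplus_2N_2^{L_2}$, so we may assume $N_2^{L_2}\cong U_{2,4}$. Counting elements gives $L_2=\emptyset$. Then $M=N_1^{L+p}$, contrary to the choice of $L$. So $N$ is 3-connected, and it is frame because it is a proper minor of $M$.
\end{proof}

\subsection{Minimal non-frame matroidals}

A \emph{minor} of $(N,L)$ is obtained by removing elements from $L$ and by deleting or contracting elements outside $L$. Minors of frame matroidals are frame. Call a matroidal \emph{minimal} if it is not frame but all its proper minors are.

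\begin{cor}\label{cor:min}
Let $N$ be 3-connected with at least four elements, or let $N=U_{2,3}$ and $L=E(N)$. Then $N^L$ is an excluded minor if and only if $(N,L)$ is minimal.
\end{cor}

\begin{proof}
Removing one element from $N^L$ gives $(N\setminus f)^L$ or $(N/f)^L$ with $f\notin L$, or else $N^{L-e}$ with $e\in L$ replaced by a series or parallel pair. By Lemma \ref{lem:glue}(b), the last is frame exactly when $N^{L-e}$ is. Now apply Corollary \ref{cor:NL}.
\end{proof}

Three loops never form a circuit, while any two elements of $U_{2,3}$ form a basis. So $(U_{2,3},E(U_{2,3}))$ is minimal, and $N_9$ is an excluded minor.

\begin{prop}\label{prop:three}
If $N$ is 3-connected, $|L|\ge3$, and $N^L$ is an excluded minor, then $N^L\cong N_9$.
\end{prop}

\begin{proof}
Take distinct $e_1,e_2,e_3\in L$. By Corollary \ref{cor:NL}, $(N,L-e_1)$ has a representation, and in it $e_1$ is a link. So $r(N)\ge2$, $N$ is simple, and the loops $e_2,e_3$ are at distinct vertices. By (C1) and Menger's theorem, two disjoint paths join these vertices to the ends of $e_1$. Contracting the paths makes $\{e_1,e_2,e_3\}$ a circuit. Thus $N_9$ is a minor of $N^L$.
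\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $L=\{e_1,e_2\}$. It remains to prove the following.

\begin{lem}\label{lem:two}
The minimal matroidals $(N,L)$ with $N$ 3-connected are exactly those in \textup{(A)}, \textup{(B)}, and \textup{(C)}, up to the exchange of $e_1$ and $e_2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that $N_9$ and the members of $\Ee_0$ are excluded minors. The other five are too, by Lemma \ref{lem:two} and Corollary \ref{cor:min}. For the second statement, Theorem \ref{thm:reduce} and Proposition \ref{prop:three} leave only the excluded minors $N^L$ with $N$ 3-connected and $|L|=2$. Here $(N,L)$ is not frame, so $r(N)\ge3$. By Corollary \ref{cor:min} it is minimal, and by Lemma \ref{lem:two}, $N^L\in\Ee_1$.
\end{proof}

\subsection{Two obstructions}

The first obstruction concerns rank 3. A \emph{line} is a flat of rank 2.

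\begin{lem}\label{lem:lines}
Let $N$ have rank 3.
\begin{enumerate}
\item[\textup{(a)}] If $L$ is independent and $(N,L)$ is frame, then $E(N)$ is the union of $\cl(L)$, a line through $e_1$, and a line through $e_2$.
\item[\textup{(b)}] Let $N$ be simple and connected, and let three distinct lines with no common element cover $E(N)$. If each element of a non-empty set $L'$ lies on two of them, then $(N,L')$ is frame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) There are three vertices, two of which carry the loops $e_1$ and $e_2$. The edges within any pair of vertices have rank at most 2.

(b) Take the three lines as vertices, and let the ends of an element be the lines that miss it. Each vertex meets at least two edges, of which at most one is a loop. So the graph is connected, and Lemma \ref{lem:flats} applies.
\end{proof}

We will apply (a) to minors of a representation, in the following form.

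\begin{lem}\label{lem:theta}
Let $\Psi$ be a biased graph on vertices $v,x,y$, with $e_1$ an unbalanced loop at $v$. Let $\Theta$ consist of a $vx$ edge, a $vy$ edge, and two $xy$ edges that form an unbalanced cycle, and let $e_2\in\Theta$. If $(F(\Psi),L)$ is frame, then $e_2$ lies in a balanced triangle of $\Theta$, and every edge outside $\cl(L)$ belongs to the parallel class in $F(\Psi)$ of an edge of $\Theta$.
\end{lem}

\begin{proof}
Take lines $\ell_1\ni e_1$ and $\ell_2\ni e_2$ as in Lemma \ref{lem:lines}(a). By the rank formula, a line through $e_1$ contains at most one edge of $\Theta$. So $\ell_2$ contains $e_2$ and two more edges of $\Theta$, and these must form a balanced triangle $\Delta$. The fourth edge $g$ joins $x$ to $y$ and must lie on $\ell_1$. Apart from balanced loops, $\ell_2=\cl(\Delta)$ consists of the parallel classes of the edges of $\Delta$, and $\ell_1=\cl\{e_1,g\}$ consists of those of $e_1$ and $g$.
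\end{proof}

The second obstruction applies in any rank. A \emph{fork} in $(N,L)$ is a pair of circuits $C,C'$, both containing $e_1$, such that $C\cup C'$ spans $e_2$ but neither $C$ nor $C'$ does.

\begin{lem}\label{lem:fork}
A frame matroidal $(N,L)$ has no fork.
\end{lem}

\begin{proof}
Suppose that $C,C'$ is a fork. Then $e_1$ and $e_2$ both have rank 1, so they are represented by unbalanced loops. Since $C\cup C'$ spans $e_2$, one of the two circuits contains the vertex of $e_2$. That circuit is connected and unbalanced, so it spans $e_2$.
\end{proof}

\subsection{The family $\Ee_1$}

\begin{prop}\label{prop:E1}
The matroidals in \textup{(A)}, \textup{(B)}, and \textup{(C)} are minimal.
\end{prop}

\begin{proof}
Those in (A) and (B) fail the condition of Lemma \ref{lem:lines}(a). Contracting an element outside $L$ makes $L$ a basis. For the other one-step minors we give lines as in Lemma \ref{lem:lines}(b), writing $st$ for $\cl\{s,t\}$. In (A), with ground set $L\cup\{a,b,c\}$, use $e_1a,e_1b,e_2c$ for $(N,\{e_1\})$, and $e_1e_2,e_1a,e_2b$ for $(N\setminus c,L)$. In (B), use $e_1a,e_1c,e_2a$ for $(N,\{e_1\})$; use $e_2c,e_2d,e_1a$ for $(N,\{e_2\})$; and use $e_1e_2,e_1a,e_2c$ for $(N\setminus d,L)$. The remaining cases differ only in the names of the elements.

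For (C), let the hub be $0$ and the rim $1234$, with $e_1=12$ and $e_2=34$. The cycles $0123$ and $0412$ form a fork. A roll-up makes either element of $L$ a loop. Up to symmetry, the edges outside $L$ are $23$ and $02$. After removing one of them we can give $e_1$ and $e_2$ a common end, and then roll up. In $W_4/23$ they already have one. In $W_4\setminus02$, exchange $e_1$ with $23$. In $W_4\setminus23$, exchange $e_1$ with $02$ and $e_2$ with $03$. In $W_4/02$, exchange $e_2$ with the parallel pair $\{03,23\}$. These exchanges preserve the cycle matroid.
\end{proof}

\subsection{Proof of Lemma \ref{lem:two}}

Let $(N,L)$ be minimal, with $N$ 3-connected on ground set $E$. Then $r(N)\ge3$, so every circuit and every cocircuit has at least three elements.

Suppose first that $r(N)=3$. Form a bipartite graph whose vertices are the lines containing exactly one element of $L$, with each $f\notin\cl(L)$ as an edge from $\cl\{e_1,f\}$ to $\cl\{e_2,f\}$. This graph is simple. By Lemma \ref{lem:lines}(b), its edges cannot be covered by one vertex from each side. By K\H{o}nig's theorem, it therefore has either three disjoint edges, or two vertices on the same side with two edges at each. These three or four elements, together with $L$, already violate Lemma \ref{lem:lines}(a), so they make up all of $E$. In the first case 3-connectivity gives (A). In the second we may assume that $\{e_1,a,b\}$ and $\{e_1,c,d\}$ are lines. Any further triangle consists of $e_2$, one of $a,b$, and one of $c,d$, and we have (B).

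Now let $r(N)\ge4$. Let $\Om=(G,\Bb)$ represent $(N,\{e_1\})$, with $e_1$ a loop at $v$. Then $e_2$ is a link. Every minor of $\Om$ on three vertices is proper, so it satisfies the frame hypothesis of Lemma \ref{lem:theta}.

\subsubsection*{Case 1. $e_2=uw$ does not meet $v$}

\paragraph{Subcase (i). Some cycle of $G-v$ through $e_2$ is unbalanced.}
Let $Z$ be such a cycle. By (C1), there are two paths from $v$ to $Z$ that meet only at $v$. Choose an edge $g$ between their ends on the path $Z-e_2$. Since $G-v$ is connected, it has a spanning forest that contains $Z-\{e_2,g\}$ and consists of two trees, each adjacent to $v$. Let their vertex sets be $U\ni u$ and $W\ni w$.

Contract both trees and apply Lemma \ref{lem:theta}. Let $\Gamma$ be the set of $U$--$W$ edges in the parallel class of $g$ in this minor. Read in $\Om$, the conclusion says that
\[ (E-e_1)-\Gamma\ \text{ is a balanced hyperplane, and }\ G[U]\cup G[W]\cup\Gamma\ \text{ is balanced.} \]
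In particular, a cycle with exactly one edge in $\Gamma$ is unbalanced. An \emph{exit} of $U$ is an edge not in $\Gamma$ that joins $U$ to $W+v$.

\begin{claim}
$G[U]$ does not contain two disjoint paths from ends of edges of $\Gamma$ to ends of exits.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise, grow the paths into two trees whose vertex sets $U_1,U_2$ partition $U$, with $u\in U_1$. Let $g_i\in\Gamma$ meet $U_i$, and let $h$ be a $U_1$--$U_2$ edge. Contract these trees and a spanning tree of $G[W]$. Then $\{e_2,g_1\}$ becomes an unbalanced cycle.

If some edge joins $U_2$ to $v$, contract it too. The only triangle through $e_2$ in $\Theta=\{e_2,g_1,h,g_2\}$ is $\{e_2,h,g_2\}$, which is unbalanced. This contradicts Lemma \ref{lem:theta}. If no edge joins $U_2$ to $v$, then $U_1$ is adjacent to $v$ and some exit joins $U_2$ to $W$. Contract that exit. Now $g_2$ is an unbalanced loop away from $v$, which again contradicts Lemma \ref{lem:theta}.
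\end{proof}

By Menger's theorem, there is a vertex $x\in U$ such that no component of $G[U]-x$ meets both $\Gamma$ and an exit. Choose $y\in W$ in the same way. Let $A$ consist of $\Gamma$ and all edges at those components of $G[U]-x$ and $G[W]-y$ that meet $\Gamma$. Then $A$ lies in $G[U]\cup G[W]\cup\Gamma$, so it is balanced, and it meets the other edges only in $\{x,y\}$. By (C2), $\Gamma=\{g\}$. But then $\{e_1,g\}$ is a cocircuit, a contradiction.

\paragraph{Subcase (ii). Every cycle of $G-v$ through $e_2$ is balanced.}
We find a fork, and use minimality to show that it gives the wheel.

\begin{claim}
Some circuit through $e_1$ meets $u$ but not $w$.
\end{claim}

\begin{proof}[Proof of claim]
Let $X$ be the component of the matroid $N|E(G-w)$ that contains $e_1$. It suffices to show that $u\in V(X)$. Suppose not. Let $Y$ be the vertex set of the component of $G-w-V(X)$ containing $u$, and let $A$ be the set of edges of $G-w$ that meet $Y$. By (C1), $A$ meets $V(X)$. Both $X$ and $X\cup A$ are connected and unbalanced, so
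\[ r(A)=r(X\cup A)-r(X)=|Y|. \]
Hence $A$ is balanced and has exactly one vertex outside $Y$. By the hypothesis of this subcase, the balanced set $A+e_2$ spans every $Y$--$w$ edge. So the set of all edges meeting $Y$ is balanced, contrary to (C2).
\end{proof}

Let $C$ be such a circuit, and by symmetry let $C'$ be a circuit through $e_1$ that meets $w$ but not $u$. They form a fork. By Lemma \ref{lem:fork}, no fork survives the deletion or contraction of an element outside $L$. Hence
\[ E=(C\cup C')+e_2\qquad\text{and}\qquad C\cap C'=\{e_1\}. \]
The same holds for every fork, so $C$ is the only circuit that forms a fork with $C'$. The fork would also survive the contraction of an element of $C-\cl(C'+e_2)$. So $C'+e_2$ spans $N$, and likewise $C+e_2$ does. Thus $H=\cl(C)$ and $H'=\cl(C')$ are hyperplanes. It follows that $H=E(G-w)$ and $H'=E(G-u)$, and that both circuits contain every vertex other than $u$ and $w$. Put $R=H\cap H'$.

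A vertex $z\ne v$ adjacent to both $u$ and $w$ has only one edge to each. Otherwise two balanced triangles through $e_2$ would force a balanced cycle of length two. Hence every vertex $z\notin\{u,v,w\}$ meets $R$, for if not, its two or more edges in $C$ would go to $u$ and its edges in $C'$ to $w$. Since $r(N)\ge4$, we have $R\neq\{e_1\}$.

\begin{claim}
$R$ is a triangle $\{e_1,f,g\}$ with $f\in C'$ and $g\in C$, and both $(C-R)+f$ and $(C'-R)+g$ are circuits.
\end{claim}

\begin{proof}[Proof of claim]
Take any $f\in R-e_1$, say with $f\in C'$. Let $S$ be the component of $(N|H)/f$ containing $e_1$, and let $S'=H-S-f$. A circuit in this component that contained $e_1$ and an element outside $H'$ would form a fork with $C'-f$ in $N/f$. So $S\subseteq R$, and $C$ meets both $S$ and $S'$. As $N|H$ is connected, (P) gives $C=(Q\cup K)-f$ for circuits $Q\subseteq S+f$ and $K\subseteq S'+f$ through $f$.

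Let $Q'$ be any circuit in $R$ that contains $e_1$ and $f$. By (P), $Q'\subseteq S+f$, and $(Q'\cup K)-f$ is a circuit. It forms a fork with $C'$, so it equals $C$, and $Q'=Q$. Thus exactly one circuit $Q_f\subseteq R$ contains $e_1$ and $f$, and $Q_f\subseteq C+f$. Take $g\in Q_f-\{e_1,f\}$. The same argument applies to $g$, with $C$ and $C'$ exchanged, so
\[ Q_f=Q_g\subseteq(C+f)\cap(C'+g)=\{e_1,f,g\}. \]
If $R$ had a further element $h$, then $Q_h$ would be a triangle avoiding $f$ and $g$. It would contain $e_1\in S$ and an element of $C-Q_f\subseteq S'$. But by (P), a circuit meeting both $S$ and $S'$ has at least four elements. So $R=Q_f$ and $K=(C-R)+f$. By symmetry $(C'-R)+g$ is also a circuit.
\end{proof}

Since $R$ is unbalanced of rank 2, it has just two vertices, $v$ and $z$. So $r(N)=4$, and we may write $C=\{e_1,g,a,b\}$ and $C'=\{e_1,f,c,d\}$. Here $a,b$ meet $u$ and $c,d$ meet $w$, and $\{a,b,f\}$ and $\{c,d,g\}$ are circuits. Both $f$ and $g$ meet $z$, so each of these circuits has a second edge at $z$, say $b=uz$ and $c=wz$. Then $\{b,c,e_2\}$ is a balanced triangle. As noted above, $z$ has no other edge to $u$ or $w$. So $\{a,e_1,d,e_2\}$ has only three vertices and is dependent.

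The elements $a,e_1,d,e_2$ lie on the lines $bf,fg,gc,cb$, respectively, so $\{b,f,g,c\}$ is a frame for $N$. Its biased graph is a balanced 4-cycle $a,e_1,d,e_2$ with an unbalanced loop at every vertex. This is the roll-up of $W_4$ at its hub, and we have (C).

\subsubsection*{Case 2. $e_2=vu$}

We show that $(N,L)$ is frame. Disregarding loops, let $G_0$ be the largest connected union of balanced blocks of $G-v$ that contains $u$; if there is none, let $G_0$ be the vertex $u$. Let $T_0$ be a spanning tree of $G_0$.

Consider a component $Y$ of $G-v-V(G_0)$. It has a unique neighbour $x$ in $G_0$, and by (C1) it is adjacent to $v$. By the choice of $G_0$, an $x$--$Y$ edge lies in an unbalanced block. This block has an unbalanced cycle $Z$ through $x$: given an unbalanced cycle that avoids $x$, join it to $x$ by two paths and use the theta property. Extend the path $Z-x$ to a spanning tree $T_Y$ of $Y$.

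Contract $T_0$ and $T_Y$, and delete the other components. Apply Lemma \ref{lem:theta}, with $\Theta$ consisting of $e_2$, a $Y$--$v$ edge, and the two edges $h_Y,g_Y$ of $Z$ at $x$. Name these so that $h_Y$ is in the balanced triangle, and let $\Gamma_Y$ be the set of $x$--$Y$ edges in the parallel class of $g_Y$ in the minor. Read in $\Om$, the conclusion gives two facts:
\begin{itemize}
\item $E(Y)\cup\Gamma_Y=\cl(T_Y+g_Y)$ is a balanced flat, and it does not contain $h_Y$;
\item every edge meeting $Y$ that is not in $\Gamma_Y$ is spanned by $T_0\cup T_Y\cup\{h_Y,e_2\}$.
\end{itemize}
Let $T$ be the spanning tree of $G$ formed by $e_2$, $T_0$, and all the sets $T_Y+h_Y$. Its closure $H$ is a balanced hyperplane. It consists of $E(G_0)$, the edges meeting some $Y$ that are not in $\Gamma_Y$, and some of the $G_0$--$v$ edges, including $e_2$.

Construct a graph $G'$ from $G$ by the following simultaneous changes. They amount to a twisted flip in the sense of \cite{DFP}.
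\begin{itemize}
\item For each $Y$, with neighbour $x$ in $G_0$, move the edges of $\Gamma_Y$ from $x$ to $v$, and move the $Y$--$v$ edges from $v$ to $x$.
\item For each vertex $x$ of $G_0$, turn any $xv$ edge in $H$ into a loop at $x$, and turn any loop at $x$ into an $xv$ edge.
\end{itemize}
Both $e_1$ and $e_2$ are loops of $G'$, and $E(G'-v)=H$. The tree $T-e_2$ spans $G'-v$, and the cocircuit $E-H$ contains an edge other than $e_1$, which is a link of $G'$ at $v$. So $G'$ is connected.

It remains to check that $E(G'-x)$ is a flat for each $x\ne v$. It equals $E(G-x)$ unless $x$ is the neighbour in $G_0$ of some $Y$. In that case, let $A$ be the union of the sets $E(Y)\cup\Gamma_Y$ over all such $Y$. These balanced flats meet only at $x$, and no edge of $G$ joins two of the components $Y$, so $A$ is a connected balanced flat. Now
\[ E(G'-x)=A\cup E(G-V(A)). \]
In $\Om$, every edge outside this set has an end in its balanced component $A$. Such an edge could be spanned by the set only if it were spanned by $A$. So $E(G'-x)$ is a flat.

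By Lemma \ref{lem:flats}, $(N,L)$ is frame, a contradiction. Together with Proposition \ref{prop:E1}, this proves Lemma \ref{lem:two}. \qed

\end{document}
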